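\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\title{Cohomologous symplectic forms with different\\ Gromov widths from a single inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ning proved that if $X$ is a symplectic exotic $\CP^2\#k\overline{\CP^2}$ with $k\geq1$, then $X\times S^2$ carries cohomologous symplectic forms with different Gromov widths and different first Chern classes. We give a short proof of this theorem. It uses neither the description of the symplectic cone nor the ball packing theorem, and it needs no minimal models and no distinction of cases. We choose an isometry of intersection forms by minimizing a positive integer, and then inflate once, along one surface in a one-point blowup of $X$.
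\end{abstract}

\section{Introduction}

Write $B^{2n}(\lambda)\subseteq\RR^{2n}$ for the standard open symplectic ball of capacity $\lambda=\pi r^2$, where $r$ is the radius. A symplectic $2n$-manifold $(M,\omega)$ has Gromov width
\[w_G(M,\omega)=\sup\{\lambda\mid B^{2n}(\lambda)\text{ embeds symplectically in }(M,\omega)\}.\]
McDuff--Salamon and Salamon asked how much the class $[\omega]$ determines.

\begin{problem}[{\cite[Problem 46]{MS17}}]
Can two symplectic forms in one cohomology class on a closed manifold have unequal Gromov widths?
\end{problem}

\begin{problem}[{\cite[Discussion 4.6]{Sal13}}]
In dimension at least $6$, can two such forms have unequal first Chern classes?
\end{problem}

Ning \cite{Ning} answered both questions affirmatively. The purpose of this note is to give a simpler proof of his main theorem, which is the case $\rho=1$ of the following statement.

\begin{theorem}\label{thm:main}
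Let $k\geq1$, and let $X$ be a symplectic $4$-manifold that is homeomorphic\footnote{As in \cite{Ning}, symplectic manifolds carry their symplectic orientation and the homeomorphism respects orientations. Thus $b_2^+(X)=1$.} but not diffeomorphic to $\CP^2\#k\overline{\CP^2}$. For every $\rho\geq1$ there are symplectic forms $\omega_X$ on $X$, $\omega_{S^2}$ on $S^2$ and $\Omega$ on $M=X\times S^2$ such that
\[[\Omega]=[\omega_X\oplus\omega_{S^2}],\qquad \rho\,w_G(M,\Omega)<w_G(M,\omega_X\oplus\omega_{S^2}),\qquad c_1(\Omega)\neq c_1(\omega_X\oplus\omega_{S^2}).\]
\end{theorem}

Such manifolds $X$ are known for every $k\geq2$; see \cite{AP10} and the references in \cite{Ning}.

We keep Ning's plan, which builds on Ruan's examples \cite{Ruan94}. The product $X\times S^2$ is identified with $R\times S^2$ for a rational surface $R$, and a large ball in $X$ is compared with a small holomorphic sphere in $R$. The simplification lies in the four-dimensional part. There, \cite{Ning} uses reduced forms on $R$ \cite{KK17}, minimal models and the classification of smooth exceptional classes \cite{Li99}, the Li--Liu cone theorem \cite{LL01}, Biran's packing theorem \cite{Bir97}, and the theorem of Liu and Ohta--Ono \cite{Liu96,OO96}. We use none of these, for three reasons.
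\begin{itemize}
\item Adding a large multiple of the fiber class to any K\"ahler class on $R$ gives a suitable class $a$, for all $k$ at once.
\item If an isometry $\phi:H^2(R;\ZZ)\to H^2(X;\ZZ)$ gives $[\omega]\cdot\phi(a)$ its least positive value, where $\omega$ is an integral symplectic form on $X$, then $\phi(a)$ is automatically nonnegative on the exceptional classes of $X$. So we never have to find these classes or match them with classes of $R$.
\item The conditions we need are open, so no class has to be realized exactly. One inflation in a blowup of $X$ then produces the form $\omega_X$ and the large ball together.
\end{itemize}
The proof still depends on Seiberg--Witten theory, through Taubes' existence theorem for symplectic surfaces. That theorem also underlies \cite{Bir97,LL01,Liu96,OO96}. Here we apply it directly, once for the widths and once for the Chern classes.

The techniques themselves are borrowed. Inflation is due to Lalonde and McDuff \cite{LM96}. Enlarging a ball by inflating in a blowup is the method of Biran \cite{Bir97} and McDuff \cite{McD98}, based on \cite{MP94}, and moving a symplectic class by inflation is the method of \cite{McD98,LL01}. The minimization is the usual way of bringing a vector into a chamber of a reflection group. The use of wall crossing to constrain the canonical class follows \cite{Liu96,OO96}.

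Sections \ref{sec:four} and \ref{sec:six} collect the classical results we quote. The proof is in Section \ref{sec:proof}.

\section{Dimension $4$}\label{sec:four}

Manifolds are closed and connected. On a $4$-manifold we identify $H_2$ with $H^2$ by Poincar\'e duality and write $K_\omega=-c_1(\omega)$. When $b_2^+=1$, the classes of positive square form two connected components. Two such classes have positive product if they lie in the same component, and negative product otherwise.

\subsection{Exceptional classes and blowing down}

An {\bf exceptional class} is the class of a symplectically embedded sphere of self-intersection $-1$. Let $(\tilde X,\tau)$ be the blowup of $(X,\omega)$ along a ball of capacity $\varepsilon$. Let $S$ be the resulting sphere and $E$ its class. Then
\[H^2(\tilde X;\ZZ)=H^2(X;\ZZ)\oplus\ZZ E,\qquad[\tau]=[\omega]-\varepsilon E,\qquad K_\tau=K_\omega+E.\]
Conversely, blowing down a symplectic $(-1)$-sphere of area $\lambda$ replaces it by a ball of capacity $\lambda$; see \cite[Section 7.1]{MS17}. We call a $4$-manifold {\bf rational or ruled} if it is diffeomorphic to $\CP^2$, to an $S^2$-bundle over a surface, or to a blowup of one of these.

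\begin{theorem}[McDuff \cite{McD90,McD92}]\label{thm:mcduff}
Let $(\tilde X,\tau)$, $S$ and $E$ be as above.
\begin{enumerate}
\item[(a)] If $X$ is not rational or ruled, then every exceptional class $e\neq E$ of $(\tilde X,\tau)$ satisfies $e\cdot E=0$.
\item[(b)] If $\tau_t$, $0\leq t\leq1$, is a smooth path of symplectic forms with $\tau_0=\tau$, then there is a smooth isotopy of embedded $\tau_t$-symplectic spheres $S_t$ with $S_0=S$.
\end{enumerate}
\end{theorem}

Part (a) combines two facts. Distinct exceptional classes are orthogonal except in symplectic blowups of rational or ruled surfaces \cite{McD92}, and that family is closed under blowing down \cite{McD90}. For (b), see also \cite[Theorem B]{Wen18}.

\begin{corollary}\label{cor:down}
Suppose that $\tau'$ is joined to $\tau$ by a path of symplectic forms, and write $[\tau']=\beta-\lambda E$ with $\beta\in H^2(X;\RR)$. Then $X$ has a symplectic form $\omega_X$ with
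\[[\omega_X]=\beta,\qquad K_{\tau'}=K_{\omega_X}+E,\qquad B^4(\lambda)\hookrightarrow(X,\omega_X).\]
\end{corollary}

\begin{proof}
Extend the isotopy in (b) to $\tilde X$ and pull back $\tau'$. This changes neither $[\tau']$ nor $K_{\tau'}$, and it makes $S$ a $\tau'$-symplectic sphere, of area $\lambda$. Now blow down $S$. By uniqueness of tubular neighborhoods, the resulting smooth manifold is $X$, with the same identification $H^2(X;\ZZ)=E^\perp$.
\end{proof}

\subsection{Taubes' theorem and inflation}

\begin{theorem}[Taubes \cite{Tau00}, Kronheimer--Mrowka \cite{KM94}]\label{thm:taubes}
Let $(Y,\tau)$ be a simply-connected symplectic $4$-manifold with $b_2^+=1$. Suppose that $A\in H^2(Y;\ZZ)$ satisfies
\[A^2\geq K_\tau\cdot A\qquad\text{and}\qquad[\tau]\cdot(K_\tau-A)<0.\]
\begin{enumerate}
\item[(a)] Then $[\tau]\cdot A\geq0$.
\item[(b)] If moreover $A^2>0$ and $A\cdot e\geq0$ for every exceptional class $e$, then $A$ is represented by a connected embedded symplectic surface.
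\end{enumerate}
\end{theorem}

This is the standard form of Taubes' theorem for $b_2^+=1$; see \cite[Lemma 2.2 and its proof]{McD98} or the review in \cite[Section 2]{LL01}. By wall crossing, the first inequality forces $A$ or $K_\tau-A$ to have a nonzero Seiberg--Witten invariant. By Taubes, a class with nonzero invariant has nonnegative area, so that class is $A$. The surface in (b) is Taubes' holomorphic curve in class $A$.

\begin{lemma}[Inflation \cite{LM96}, {\cite[Section 2]{McD98}}]\label{lem:inflation}
Let $Z$ be a connected embedded symplectic surface in a symplectic $4$-manifold $(Y,\tau)$, with $[Z]^2\geq0$. Then there is a smooth path of symplectic forms $\tau_t$, $t\geq0$, with $\tau_0=\tau$ and $[\tau_t]=[\tau]+t[Z]$.
\end{lemma}

\section{Dimension $6$}\label{sec:six}

Let $R$ be the complex blowup of $\CP^2$ at $k\geq1$ distinct points, and let $K_R$ be its canonical class. The lines through the first point define a holomorphic map $\pi:R\to\CP^1$ whose regular fibers are spheres. Their class $F$ satisfies
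\[F^2=0,\qquad K_R\cdot F=-2.\]
We first recall why $R\times S^2$ is diffeomorphic to $X\times S^2$, as in \cite{Ruan94,Ning}.

\begin{theorem}[Jupp \cite{Jup73}]\label{thm:jupp}
Let $M,N$ be oriented simply-connected smooth $6$-manifolds with torsion-free homology and $b_3=0$. Suppose that an isomorphism $H^2(N;\ZZ)\to H^2(M;\ZZ)$ preserves the triple cup product, the class $w_2$ and the linear form given by $p_1$. Then it is induced by an orientation-preserving diffeomorphism $M\to N$.
\end{theorem}

For a simply-connected $4$-manifold $Y$, write $H^2(Y\times S^2;\ZZ)=H^2(Y;\ZZ)\oplus\ZZ s$, where $s$ is the positive generator of $H^2(S^2;\ZZ)$. Then $(x+ms)^3=3mx^2$ and $p_1\cdot(x+ms)=3m\sigma(Y)$, and $w_2$ is the reduction of any characteristic element of $H^2(Y;\ZZ)$. All three depend only on the intersection form of $Y$, which gives the following.

\begin{corollary}\label{cor:jupp}
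Let $X$ be as in Theorem \ref{thm:main}. For every isometry $\phi:H^2(R;\ZZ)\to H^2(X;\ZZ)$ there is a diffeomorphism $f:X\times S^2\to R\times S^2$ with $f^*=\phi\oplus\mathrm{Id}$.
\end{corollary}

The upper bound comes from Gromov's nonsqueezing argument. Six-manifolds are semipositive, so the Gromov--Witten invariants of \cite{MS12} suffice.

\begin{theorem}[Gromov \cite{Gro85}; see {\cite[Section 2]{Cav14}}]\label{thm:gromov}
Let $(N,\Omega)$ be a symplectic $6$-manifold and let $A\in H_2(N;\ZZ)$ have $c_1(A)=2$. If the genus zero invariant $\mathrm{GW}_{A,1}(\mathrm{pt})$ is nonzero, then $w_G(N,\Omega)\leq\Omega(A)$.
\end{theorem}

\begin{corollary}\label{cor:upper}
If $\omega_R$ is a K\"ahler form on $R$ and $\omega_{S^2}$ is a positive area form on $S^2=\CP^1$, then $w_G(R\times S^2,\omega_R\oplus\omega_{S^2})\leq[\omega_R]\cdot F$.
\end{corollary}

\begin{proof}
Let $C$ be a regular fiber of $\Pi=\pi\times\mathrm{id}:R\times\CP^1\to\CP^1\times\CP^1$, and let $p\in C$. Since $\Pi_*[C]=0$, the map $\Pi$ is constant on every connected holomorphic curve in the class $[C]$. Hence $C$ is the only stable holomorphic sphere in this class through $p$. Its normal bundle is holomorphically trivial, so $C$ is regular and the evaluation map is a local biholomorphism there. Therefore $\mathrm{GW}_{[C],1}(\mathrm{pt})=1$, and Theorem \ref{thm:gromov} applies.
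\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A rational or ruled manifold homeomorphic to $R$ is diffeomorphic to $R$. So $X$ is not rational or ruled.

\medskip\noindent\emph{Step 1: a class on $R$.}
Since $H^2(R;\RR)=H^{1,1}(R;\RR)$, the set
\[U=\{(\alpha,\lambda)\in H^2(R;\RR)\times\RR\mid\alpha\text{ is K\"ahler},\ \ \rho\,\alpha\cdot F<\lambda,\ \ K_R\cdot\alpha+2\lambda<0\}\]
is open. Take an integral K\"ahler class $a_0$ and an integer $c>\rho\,a_0\cdot F>0$. For every integer $n\geq0$ the class $a=a_0+nF$ is K\"ahler, because $F$ is the pullback under $\pi$ of a K\"ahler class on $\CP^1$. We have
\[a\cdot F=a_0\cdot F,\qquad a^2=a_0^2+2n\,a_0\cdot F,\qquad K_R\cdot a=K_R\cdot a_0-2n.\]
Fix $n$ so large that $(a,c)\in U$ and $a^2>c^2$.

\medskip\noindent\emph{Step 2: the isometry.}
Perturb and rescale the symplectic form $\omega$ on $X$ so that $[\omega]$ is integral. Isometries $\phi:H^2(R;\ZZ)\to H^2(X;\ZZ)$ exist, and for each of them $[\omega]\cdot\phi(a)$ is a nonzero integer, whose sign changes when $\phi$ is replaced by $-\phi$. Choose $\phi$ for which this integer has its least positive value, and put $b=\phi(a)$. We claim that
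\begin{equation}\label{eq:chamber}
b\cdot e\geq0\quad\text{for all }e\in H^2(X;\ZZ)\text{ with }e^2=-1\text{ and }[\omega]\cdot e>0.
\end{equation}
Indeed, the reflection $x\mapsto x+2(x\cdot e)e$ is an isometry, so $b'=b+2(b\cdot e)e$ is also the image of $a$ under an isometry. Since $b\cdot b'=b^2+2(b\cdot e)^2>0$, the class $b'$ lies in the same component as $b$ and $[\omega]$. Minimality now gives
\[0\leq[\omega]\cdot b'-[\omega]\cdot b=2(b\cdot e)([\omega]\cdot e),\]
which proves \eqref{eq:chamber}.

\medskip\noindent\emph{Step 3: the inflation.}
Let $(\tilde X,\tau)$ be a blowup of $(X,\omega)$ of small capacity $\varepsilon<1/c$, and put $D=b-cE$. Then
\[D^2=a^2-c^2>0,\qquad[\tau]\cdot D=[\omega]\cdot b-\varepsilon c>0,\qquad D\cdot E=c>0.\]
By Theorem \ref{thm:mcduff}(a), any exceptional class $e\neq E$ of $(\tilde X,\tau)$ lies in $H^2(X;\ZZ)$. It satisfies $[\omega]\cdot e=[\tau]\cdot e>0$, so $D\cdot e=b\cdot e\geq0$ by \eqref{eq:chamber}. For a large integer $q$, the class $qD$ therefore satisfies all the hypotheses of Theorem \ref{thm:taubes}(b), and it is represented by a connected symplectic surface.

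Inflate along this surface by Lemma \ref{lem:inflation}, and divide by $1+tq$. We obtain a path of symplectic forms, starting at $\tau$, whose classes satisfy
\[\frac{[\tau]+tqD}{1+tq}\longrightarrow D=\phi(a)-cE\qquad\text{as }t\to\infty.\]
Since $U$ is open and contains $(a,c)$, some form $\tau'$ on this path has
\[[\tau']=\phi(\alpha)-\lambda E\qquad\text{with }(\alpha,\lambda)\in U.\]
Corollary \ref{cor:down} gives a symplectic form $\omega_X$ on $X$ in the class $\phi(\alpha)$, with $K_{\tau'}=K_{\omega_X}+E$ and $B^4(\lambda)\hookrightarrow(X,\omega_X)$.

\medskip\noindent\emph{Step 4: the Gromov widths.}
Choose a K\"ahler form $\omega_R$ in the class $\alpha$, an area form $\omega_{S^2}$ of total area greater than $\lambda$, and a diffeomorphism $f$ as in Corollary \ref{cor:jupp}. Then
\[\Omega=f^*(\omega_R\oplus\omega_{S^2})\]
is cohomologous to $\omega_X\oplus\omega_{S^2}$. The ball $B^6(\lambda)\subseteq B^4(\lambda)\times B^2(\lambda)$ embeds in $(M,\omega_X\oplus\omega_{S^2})$. Together with Corollary \ref{cor:upper}, this gives
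\[\rho\,w_G(M,\Omega)\leq\rho\,\alpha\cdot F<\lambda\leq w_G(M,\omega_X\oplus\omega_{S^2}).\]

\medskip\noindent\emph{Step 5: the Chern classes.}
The first Chern classes of the two forms are $2s-\phi(K_R)$ and $2s-K_{\omega_X}$. Suppose that they agree. Then $K_{\tau'}=\phi(K_R)+E$, and the class $A=\phi(F)-E$ satisfies $A^2=-1=K_{\tau'}\cdot A$. Since $(\alpha,\lambda)\in U$ and $\rho\geq1$, we also have
\[[\tau']\cdot(K_{\tau'}-A)=K_R\cdot\alpha+2\lambda-\alpha\cdot F<0,\qquad[\tau']\cdot A=\alpha\cdot F-\lambda<0.\]
This contradicts Theorem \ref{thm:taubes}(a) for $(\tilde X,\tau')$.
\end{proof}

The only features of $R$ used above are that it is a rational surface and that it has a holomorphic map to $\CP^1$ whose regular fibers are spheres. Taking $R=\CP^1\times\CP^1$, the same proof gives the conclusion of Theorem \ref{thm:main} for any symplectic $4$-manifold that is homeomorphic but not diffeomorphic to $S^2\times S^2$.

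\end{document}
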